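\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wh}{\widehat}
\newcommand{\op}{\operatorname}
\newcommand{\Ind}{\op{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Extremal rays of branching cones]{Closed formulas for all extremal rays of the saturated branching cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

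\begin{document}

\begin{abstract}
Let $G$ be a connected reductive subgroup of a semisimple group $\wh G$. We determine the extremal rays of the cone of pairs $(\mu,\wh\mu)$ such that
$$
\left(V(N\mu)\otimes V(N\wh\mu)\right)^G\ne(0)
$$
for some $N>0$. Kiers gave a recursion over regular facets and Levi subgroups, whose output may include non-extremal rays. We replace it by two closed formulas in Schubert calculus and a numerical test: the vectors which pass the test span exactly the extremal rays. The first formula alone suffices for spherical subgroups, for Levi subgroups and for tensor cones. In those cases every extremal ray contains a weight whose Dynkin labels are Schubert structure constants. We show that this fails for $SL_2^k\subset Sp_{2k}$, $k\ge7$, so the second formula cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper sharpens Kiers's description \cite{Ki} of the extremal rays of the saturated branching cone. Let $\wh G$ be a connected semisimple complex group and $G\subseteq\wh G$ a connected reductive subgroup. Fix maximal tori and Borel subgroups $T\subseteq B$ and $\wh T\subseteq\wh B$, with $T\subseteq\wh T$ and $B\subseteq\wh B$. The cone $\cC=\cC(G\hookrightarrow\wh G)$ is the set of pairs of rational dominant weights $(\mu,\wh\mu)$ such that $V(N\mu)\otimes V(N\wh\mu)$ has a nonzero $G$-invariant for some $N>0$. It is polyhedral. Its inequalities are known by \cite{BS,BK,R1}, and its regular faces (those containing a strictly dominant pair) by \cite{R2}.

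Formulas for extremal rays were found by Belkale \cite{Be1} for the tensor cone of $SL_n$, by Belkale and Kiers \cite{BKi} for all tensor cones, and by Kiers for general embeddings. By \cite[Theorems 1.5--1.8]{Ki}, a regular facet is the product of two cones. One is spanned by explicit ``type I'' rays. The other is the image, under a linear induction map, of the cone of a pair of Levi subgroups. To list the rays of $\cC$ in this way one first needs the rays of the smaller cones, and their images need not be extremal. Our description differs as follows.

\begin{enumerate}[label=(\Roman*)]
\item It is not recursive. Each extremal ray is given by one formula attached to one Schubert problem for $G\subseteq\wh G$. This includes the rays which lie on no regular facet.

\item It is exact. A test involving only that Schubert problem discards all non-extremal vectors and keeps at least one vector on every extremal ray.

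\item It uses the ordinary cup product. We extend induction to every Schubert problem with one solution, Levi-movable or not, and two such inductions compose to a third. The generalized Fulton conjecture is not needed, and $G$ and $\wh G$ may share normal subgroups.
\end{enumerate}

\subsection{Schubert problems}

A \emph{weight} is a pair $\lambda=(\mu,\wh\mu)$ of rational characters of $T$ and $\wh T$. Unless stated otherwise, roots are roots of $G\times\wh G$. Let $\mathfrak h_\Q$ be the space of rational cocharacters of $T$. A $G$-dominant $\delta\in\mathfrak h_\Q$, possibly zero, defines parabolic subgroups $P\subseteq\wh P$, Levi subgroups $L\subseteq\wh L$, and an embedding $\phi:G/P\to\wh G/\wh P$. Put
$$
\Sigma(\delta)=\{\epsilon\in\mathfrak h_\Q:\ \wh\alpha(\epsilon)\ge0\text{ for every root $\wh\alpha$ of $\wh G$ with }\wh\alpha(\delta)\ge0\},
$$
and let $\fs(\delta)$ be the span of this cone. Then $\delta$ lies in the relative interior of $\Sigma(\delta)$, and only finitely many cones $\Sigma(\delta)$ occur.

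A \emph{Schubert problem} is a pair $(\delta,\bu)$ with $\bu=(u,\wh u)\in W/W_\delta\times\wh W/\wh W_\delta$. Let $X_u=\overline{BuP}/P$ and $\wh X_{\wh u}=\overline{\wh B\wh u\wh P}/\wh P$. The expected dimension and the number of solutions are
$$
e(\bu)=\dim X_u+\dim\wh X_{\wh u}-\dim\wh G/\wh P,\qquad
\langle\bu\rangle=\int_{G/P}[X_u]\cdot\phi^*[\wh X_{\wh u}].
$$
Thus $\langle\bu\rangle=0$ unless $e(\bu)=0$. For $\epsilon\in\fs(\delta)$ we write $\lambda(\bu\epsilon)=\mu(u\epsilon)+\wh\mu(\wh u\epsilon)$. The vectors defined next depend on $\delta$ only through $\Sigma(\delta)$, so they are finite in number.

\subsection{Schubert vectors}

Suppose $e(\bu)=-1$. The \emph{Schubert vector} $\sigma(\bu)=(\mu,\wh\mu)$ is given by
\begin{equation}\label{schub}
\sigma(\bu)(\alpha^\vee)=\langle s_\alpha\bu\rangle\quad(\alpha\text{ simple}),\qquad
\mu+\wh\mu|_T=\int_{G/P}[X_u]^T\cdot\phi^*[\wh X_{\wh u}]^T.
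\end{equation}
The second equation is in $T$-equivariant cohomology, with a character $\chi$ identified with $c_1^T(\C_{-\chi})$. It is needed only to find $\mu$ on the center of $G$. These are the formulas of \cite[Theorem 1.6]{Ki} for type I rays, now applied to every problem of expected dimension $-1$.

\subsection{Fundamental vectors}

Suppose $\bw=(w,\wh w)$ satisfies $\langle\bw\rangle=1$. The roots of $\wh G$ vanishing on $\wh w\delta$ form a root system, in which $\wh B$ determines the positive roots. Let $\varpi$ be one of its fundamental weights, taken in the span of its roots. Assume:
\begin{equation}\label{star}
\text{for some $N>0$, the simple $\wh L$-module of extreme weight $N\wh w^{-1}\varpi$ has a nonzero $L$-invariant.}
\end{equation}
This is a finite check in Schubert calculus, and it requires no knowledge of any rays; see Remark \ref{finite} or \cite[Theorem 1.3]{Ki}. The corresponding \emph{fundamental vector} is
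\begin{equation}\label{fund}
\varphi(\bw,\varpi)=(0,\varpi)-\sum_{\wh\beta}\varpi(\wh\beta^\vee)\,\sigma(w,s_{\wh\beta}\wh w).
\end{equation}
The sum is over all positive roots $\wh\beta$ of $\wh G$ with $e(w,s_{\wh\beta}\wh w)=-1$.

Let $\wh Q\subset\wh L$ be a maximal parabolic subgroup corresponding to $\wh w^{-1}\varpi$. We call $\varphi(\bw,\varpi)$ \emph{essential} if $Z(L)^\circ$ is central in $\wh L$ and $L$ has no dense orbit on $\wh L/\wh Q$.

\subsection{The extremal rays}

Let $\lambda\ne0$ be a Schubert vector or a fundamental vector, and let $(\delta,\bu)$ be the problem which defines it. Consider two conditions.

\begin{enumerate}
\item[(R)] $\lambda(\bu\epsilon)>0$ for some $\epsilon\in\Sigma(\delta)$.
\item[(N)] The multiples of $\lambda$ are the only weights $\nu$ such that
\begin{align*}
\nu(\alpha^\vee)&=0\quad\text{for every simple root $\alpha$ with }\lambda(\alpha^\vee)=0,\\
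\nu(\bu\epsilon)&=0\quad\text{for every $\epsilon\in\Sigma(\delta)$ with }\lambda(\bu\epsilon)=0.
\end{align*}
\end{enumerate}

Our main theorem is the following.

\begin{theorem}\label{main}
\begin{enumerate}[label=(\alph*)]
\item All Schubert vectors and all fundamental vectors lie in $\cC$.
\item A nonzero one which satisfies \textup{(R)} or \textup{(N)} spans an extremal ray of $\cC$.
\item Every extremal ray of $\cC$ is spanned by a Schubert vector or an essential fundamental vector which satisfies \textup{(R)} or \textup{(N)}.
\end{enumerate}
\end{theorem}

Several problems may give the same ray, and we do not single out a canonical one. For the tensor cone of $SL_n$, Derksen and Weyman \cite{DW} have a parametrization of a different kind, by sequences of Schur roots.

Condition (R) has a meaning in terms of multiplicities. Call an extremal ray \emph{rigid} if $\dim(V(\mu)\otimes V(\wh\mu))^G\le1$ at each of its integral points. Type I rays are rigid by \cite[Theorem 1.5]{Ki}. The next theorem finds all rigid rays.

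\begin{theorem}\label{rigid}
A ray is a rigid extremal ray of $\cC$ if and only if it is spanned by a Schubert vector satisfying \textup{(R)}.
\end{theorem}

The model for this statement is Belkale's determination, by divisors of Schubert type, of the ``F-vertices'' in the multiplicative eigenvalue problem for $SU(n)$ \cite{Be2}.

\subsection{When Schubert vectors suffice}

The simplest conceivable answer would be that Schubert vectors span all extremal rays, rigid or not. This is true for the most familiar embeddings.

\begin{theorem}\label{suffice}
Every extremal ray of $\cC$ is spanned by a Schubert vector in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $G$ is spherical in $\wh G$ (for example, a symmetric subgroup);
\item $G$ is a Levi subgroup of $\wh G$;
\item $G$ is the diagonal in $\wh G=G^{s-1}$.
\end{enumerate}
\end{theorem}

For the tensor cone, the complete flag variety is enough.

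\begin{corollary}\label{tensor}
Let $G$ be semisimple, let $s\ge2$, and put $c(u_1,\dots,u_s)=\int_{G/B}[X_{u_1}]\cdots[X_{u_s}]$. The saturated tensor cone with $s$ factors is generated by the tuples $(\lambda_1,\dots,\lambda_s)$ with
$$
\lambda_i=\sum_{\alpha\text{ simple}}c(u_1,\dots,s_\alpha u_i,\dots,u_s)\,\omega_\alpha,
$$
where $(u_1,\dots,u_s)\in W^s$ runs over the tuples with $\sum_i\op{codim}X_{u_i}=\dim G/B+1$.
\end{corollary}

For general embeddings the simplest answer is false. In the next theorem $\omega_i$ is the fundamental weight of the $i^{\text{th}}$ factor of $SL_2^k$.

\begin{theorem}\label{counter}
Let $k\ge7$ and $G=SL_2^k\subset\wh G=Sp_{2k}$. Then
$$
\lambda_k=(\omega_8+\cdots+\omega_k,\ \wh\omega_k)
$$
spans an extremal ray of $\cC$ which contains no nonzero Schubert vector.
\end{theorem}

For $k=7$ the ray is $(0,\wh\omega_7)$. The cases $k\ge8$ show that adjoining the rays $(0,\wh\omega_j)$ to the Schubert vectors is still not enough. We do not classify the embeddings for which Schubert vectors suffice.

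\subsection{Layout of the paper}

Section \ref{prelim} collects the invariant theory we use. Section \ref{secschub} identifies Schubert vectors with divisor classes, and Section \ref{secrigid} proves Theorem \ref{rigid}. Section \ref{secind} constructs induction for a problem with one solution. Section \ref{secface} finds the equations of an arbitrary face. Theorems \ref{main} and \ref{suffice} are proved in Section \ref{secmain}. The examples in Section \ref{secex} include the proof of Theorem \ref{counter}.

\section{Some preliminaries on the cone $\cC$}\label{prelim}

From now on $\wh G$ may be reductive, so that everything we prove applies to the pairs $L\subseteq\wh L$. Put $K=G\times\wh G$, $B_K=B\times\wh B$ and $\X=K/B_K$, with $G$ acting diagonally. Let $\cL_\lambda=K\times_{B_K}\C_{-\lambda}$. We take weights modulo the characters of $K$ which are trivial on the diagonal $G$; this changes nothing if $\wh G$ is semisimple. The space of weights is then $\op{Pic}^G(\X)_\Q$.

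An \emph{invariant section of $\lambda$} will mean a nonzero $G$-invariant section of $\cL_{N\lambda}$ for some $N>0$. By the Borel--Weil theorem, $\cC$ is the set of classes of effective $G$-stable $\Q$-divisors on $\X$. It contains no line, because $\X$ is projective. Being polyhedral \cite{R1}, it is generated by its extremal rays. Since $G$ is connected, each extremal ray contains the class of a prime $G$-stable divisor.

\subsection{Geometric setup}

For a Schubert problem $(\delta,\bu)$, put $P_K=P\times\wh P$, $L_K=L\times\wh L$, and
$$
F=L_K\bu^{-1}B_K/B_K,\qquad F^+=P_K\bu^{-1}B_K/B_K,\qquad Z=Z(\bu)=\overline{F^+}.
$$
As $\bu$ varies, $F$ runs through the components of the fixed locus $\X^\delta$. The map $p:F^+\to F$, $x\mapsto\lim_{t\to0}\delta(t)x$, is a fibration, and its fibres are the orbits of the unipotent radical of $P_K$. The variety $F$ is the flag variety of $L_K$, so it plays the role of $\X$ for the pair $L\subseteq\wh L$. We write $\cC_L\subset\op{Pic}^L(F)_\Q$ for the cone of that pair.

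Consider the map
$$
\pi:\cX=G\times_PZ\longrightarrow\X .
$$
Its fibre over $(gB,\wh g\wh B)$ is $gX_u\cap\phi^{-1}(\wh g\wh X_{\wh u})$, and $\dim\cX=\dim\X+e(\bu)$. If $e(\bu)=0$, then $\pi$ has degree $\langle\bu\rangle$ by Kleiman transversality. In particular, $\pi$ is birational if and only if $\langle\bu\rangle=1$.

\subsection{Instability}

Let $x\in F^+$, and let $\epsilon\in\Sigma(\delta)$ be integral. The parabolic subgroup of $K$ defined by $\epsilon$ contains $P_K$. Hence $\epsilon$ acts with weight $-\lambda(\bu\epsilon)$ on the fibre of $\cL_\lambda$ over $\lim_{t\to0}\epsilon(t)x$.

\begin{lemma}\label{HM}
Let $s$ be an invariant section of $\lambda$ which is not identically zero on $Z$. Then $\lambda(\bu\epsilon)\le0$ for all $\epsilon\in\Sigma(\delta)$. If $\lambda(\bu\delta)=0$, then $s|_F\ne0$, so $\lambda|_F\in\cC_L$.
\end{lemma}

\begin{proof}
Choose $x\in F^+$ with $s(x)\ne0$. Then $\epsilon(t)s(x)=s(\epsilon(t)x)$ has a limit as $t\to0$. So the weight on the limiting fibre is nonnegative, and the limit is nonzero if the weight is zero.
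\end{proof}

If $\langle\bu\rangle=1$, then $G\cdot Z=\X$, and the lemma applies to every invariant section.

Fix a rational $W$-invariant inner product on $\mathfrak h_\Q$. For $\lambda$ dominant, let $\X^{us}(\lambda)$ be the common zero locus of the invariant sections of $\lambda$. The next lemma restates the theory of optimal one-parameter subgroups in the form we need; compare \cite{BK,R1,ST}.

\begin{lemma}\label{kempf}
Let $\lambda$ be dominant.
\begin{enumerate}[label=(\alph*)]
\item Let $Y$ be an irreducible component of $\X^{us}(\lambda)$. There is a Schubert problem $(\delta,\bu)$ with $\delta\ne0$ such that $\pi$ maps $\cX$ birationally onto $Y$, and
$$
\lambda(\bu\epsilon)=(\delta,\epsilon)\quad\text{for all }\epsilon\in\fs(\delta).
$$
\item If $\lambda\notin\cC$, then $\lambda|_F\notin\cC_L$ for every Schubert problem.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling, $\cL_\lambda$ is the pullback of an ample bundle on a partial flag variety $\X_\lambda$ of $K$, with the same sections. So $Y$ is the preimage of a component $Y_0$ of the unstable locus of $\X_\lambda$. For a one-parameter subgroup $\epsilon$ of $G$, let $m(x,\epsilon)$ be minus its weight on the fibre over $\lim_{t\to0}\epsilon(t)x$.

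(a) The stratification theorem of Kirwan \cite[\S\S12--13]{Kir} and Ness \cite[Theorem 9.5]{Ne} gives a dominant $\delta\ne0$ and a component $F_0$ of $\X_\lambda^\delta$, with attracting set $F_0^+$, having two properties. First, $G\times_PF_0^+\to Y_0$ is birational. Second, for general $x\in F_0^+$, the maximum of $m(x,\epsilon)/\|\epsilon\|$ is positive and is attained at $\delta$.

The preimage of $\overline{F_0^+}$ in $\X$ is irreducible and $P_K$-stable, so it is some $Z(\bu)$. By base change, $\cX\to Y$ is birational. For $\epsilon\in\Sigma(\delta)$ we have $m(x,\epsilon)=\lambda(\bu\epsilon)$. Thus $\lambda(\bu\epsilon)/\|\epsilon\|$ has a positive local maximum on $\fs(\delta)$ at $\delta$. This gives the formula after rescaling $\delta$.

(b) Let $x$ lie in the image of $F$ in $\X_\lambda$. It is unstable. By \cite{Ke}, its optimal parabolic subgroup contains the stabilizer of $x$, and each maximal torus of that parabolic contains a destabilizing one-parameter subgroup. Choose a maximal torus containing the image of $\delta$. It lies in $L$, so $x$ is unstable for $L$. Hence $\lambda|_F$ has no $L$-invariant section.
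\end{proof}

\begin{remark}\label{finite}
By Lemmas \ref{HM} and \ref{kempf}(a), a dominant $\lambda$ lies in $\cC$ if and only if $\lambda(\bw\epsilon)\le0$ whenever $\langle\bw\rangle=1$ and $\epsilon\in\Sigma(\delta)$. It is enough to let $\epsilon$ run over generators of $\Sigma(\delta)$. Applied to $L\subseteq\wh L$, this known criterion decides condition \eqref{star}.
\end{remark}

\section{Formula for Schubert vectors}\label{secschub}

If $e(\bu)=-1$, put $D(\bu)=\pi_*[\cX]$. If $G\cdot Z$ is a divisor, then $D(\bu)$ is a positive multiple of this prime divisor. Otherwise $D(\bu)=0$. The following calculation is the one made in \cite{BKi,Ki} for type I rays. We give a proof because we need it for all $\bu$.

\begin{proposition}\label{class}
The class of $D(\bu)$ satisfies \eqref{schub}. Thus $\sigma(\bu)=[D(\bu)]$ is well defined and lies in $\cC$.
\end{proposition}

\begin{proof}
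Let $\alpha$ be a simple root, and let $q:\X\to K/P_\alpha$ be the corresponding $\PP^1$-bundle. The value of $[D(\bu)]$ on $\alpha^\vee$ is its degree on a fibre of $q$. This is the degree of $q\pi:\cX\to K/P_\alpha$.

Suppose $Z$ is a union of fibres of $q$. Then this degree is zero. Also $Z(s_\alpha\bu)\subseteq Z$, so $e(s_\alpha\bu)<0$ and $\langle s_\alpha\bu\rangle=0$.

Otherwise, since $Z$ is a Schubert variety for a Borel subgroup of $P_K$, the map $Z\to q(Z)$ is birational and $q^{-1}q(Z)=Z(s_\alpha\bu)$. So $q\pi$ has the same degree as $G\times_Pq(Z)\to K/P_\alpha$. The base change of the latter along $q$ is $G\times_PZ(s_\alpha\bu)\to\X$, which has degree $\langle s_\alpha\bu\rangle$.

For the second equation, consider the $K$-stable variety
$$
\mathcal Y=\{(kB_K,y)\in\X\times K/P_K:\ y\in k(X_u\times\wh X_{\wh u})\}.
$$
It is a fibre bundle over each factor. Its restriction to $\X\times G/P$ is $\cX$, and its fibre over the base point of $\X$ is $X_u\times\wh X_{\wh u}$. Both restrictions are therefore compatible with $T$-equivariant classes. Integration over $G/P$ commutes with restriction to the base point. So $[D(\bu)]^T$ restricts there to $\int_{G/P}[X_u]^T\cdot\phi^*[\wh X_{\wh u}]^T$. On the other hand, $c_1^T(\cL_{(\mu,\wh\mu)})$ restricts to $\mu+\wh\mu|_T$.
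\end{proof}

\section{Rigid extremal rays}\label{secrigid}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose $\sigma(\bu)$ satisfies (R), and let $D=G\cdot Z$. By Lemma \ref{HM}, every $G$-invariant section of $\mathcal O(mD)$, $m>0$, vanishes on $Z$, and hence on $D$. Dividing by the equation of $D$ and using induction on $m$, we get
$$
\dim H^0(\X,\mathcal O(mD))^G=1\qquad(m\ge0).
$$
So $D$ is the only effective $G$-stable $\Q$-divisor in its class. If $[D]=\nu+\nu'$ with $\nu,\nu'\in\cC$, then effective divisors representing $\nu$ and $\nu'$ add up to $D$. As $D$ is prime, both are multiples of $D$. The ray is therefore extremal, and it is rigid.

Conversely, let $D$ be a prime $G$-stable divisor whose class $\lambda$ spans a rigid ray. Every invariant section of $\lambda$ vanishes exactly on $D$, so $\X^{us}(\lambda)=D$. Lemma \ref{kempf}(a) gives a problem $(\delta,\bu)$ with $e(\bu)=-1$, $D(\bu)=D$ and $\lambda(\bu\delta)=(\delta,\delta)>0$.
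\end{proof}

\section{Formula for induction}\label{secind}

\subsection{Induction from a problem with one solution}

Fix $(\delta,\bw)$ with $\langle\bw\rangle=1$. For a prime $L$-stable divisor $E\subset F$, define
$$
I(E)=\pi_*\left[G\times_P\overline{p^{-1}(E)}\right].
$$
This is zero or a prime $G$-stable divisor on $\X$. Extend $I$ linearly.

Let $\partial\bw$ be the set of positive roots $\beta$ with $e(s_\beta\bw)=-1$. For a positive root $\beta$, the Bruhat order gives $Z(s_\beta\bw)\subseteq Z(\bw)$ if $\beta(\bw\delta)\le0$, and the reverse inclusion if $\beta(\bw\delta)\ge0$. Hence
\begin{equation}\label{sign}
\beta(\bw\delta)<0\quad\text{and}\quad Z(s_\beta\bw)\subset Z(\bw)\qquad\text{for }\beta\in\partial\bw.
\end{equation}
For any weight $\nu$, put
\begin{equation}\label{ind}
\Ind(\nu)=\nu-\sum_{\beta\in\partial\bw}\nu(\beta^\vee)\,\sigma(s_\beta\bw).
\end{equation}

\begin{theorem}\label{induction}
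Let $E$ be an effective $L$-stable $\Q$-divisor on $F$ of class $\nu|_F$. Then $[I(E)]=\Ind(\nu)$. Consequently $\Ind$ descends to a linear map $\op{Pic}^L(F)_\Q\to\op{Pic}^G(\X)_\Q$, which takes $\cC_L$ into $\cC$.
\end{theorem}

\begin{proof}
After scaling, $\nu$ is integral and $E$ is the divisor of an $L$-invariant element $s$ of $M=H^0(F,\cL_\nu)$. By Borel--Weil, $M$ is a simple $L_K$-module. The bundles $\cL_\nu|_{F^+}$ and $p^*(\cL_\nu|_F)$ are isomorphic as $P_K$-homogeneous bundles, since they have the same torus weight at $\bw^{-1}B_K$. So we may regard $M$ as a space of rational sections of $\cL_\nu$ on the normal variety $Z$. We compute their orders along the boundary $Z\setminus F^+$.

Choose a Borel subgroup $B'$ of $K$ with $T\times\wh T\subseteq B'\subseteq P_K$. Choose the representative of $\bw$ for which $B'\bw^{-1}B_K/B_K$ is dense in $Z$. The $B'$-stable prime divisors of $Z$ have the form $\overline{B'\bw^{-1}s_\beta B_K}/B_K$ with $\beta$ a positive root. Chevalley's formula \cite{Ch} says that a $B'$-semi-invariant rational section of $\cL_\nu$ on $Z$ has order $\nu(\beta^\vee)$ along such a divisor.

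Those of these divisors which lie in the boundary are $P_K$-stable, so they are of the form $Z(s_\beta\bw)$ with $\beta\in\partial\bw$. Conversely, for $\beta\in\partial\bw$ the variety $Z(s_\beta\bw)$ is a boundary divisor by \eqref{sign}. It determines $\beta$, because $s_\beta\bw\delta-\bw\delta$ is a nonzero multiple of $\beta^\vee$. Thus the boundary divisors are indexed by $\partial\bw$, and the $B'$-eigenvector in $M$ has order $\nu(\beta^\vee)$ along $Z(s_\beta\bw)$.

The filtration of $M$ by order along $Z(s_\beta\bw)$ is $L_K$-stable, and $M$ is simple. Therefore every nonzero element of $M$ has this same order. In particular, on $Z$,
$$
\op{div}(p^*s)=\overline{p^{-1}(E)}+\sum_{\beta\in\partial\bw}\nu(\beta^\vee)\,Z(s_\beta\bw).
$$
The section $p^*s$ is $P$-invariant, so it defines a $G$-invariant rational section of $\pi^*\cL_\nu$ on $\cX$. As $\pi$ is birational, this is a $G$-invariant rational section of $\cL_\nu$ on $\X$. Its divisor is $I(E)+\sum_\beta\nu(\beta^\vee)D(s_\beta\bw)$. Taking classes gives $[I(E)]=\Ind(\nu)$.

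Every class on $F$ has the form $\nu|_F$. The case $E=0$ shows that $\Ind(\nu)=0$ when $\nu|_F=0$. The last assertion follows.
\end{proof}

Condition \eqref{star} says that $(0,\varpi)|_F\in\cC_L$, and \eqref{fund} says that $\varphi(\bw,\varpi)=\Ind(0,\varpi)$. So fundamental vectors lie in $\cC$. With Proposition \ref{class}, this proves Theorem \ref{main}(a).

\begin{remark}
If $\bw$ is Levi-movable, then $\pi$ contracts the boundary divisors with $\beta$ not simple \cite[\S3]{Ki}, and \eqref{ind} reduces to the formula of \cite[Theorem 1.8]{Ki}. We do not use this fact.
\end{remark}

\subsection{Composition of Schubert problems}

Let $(\delta_1,\bw_1)$ be a problem with one solution. Let $(\delta_2,\bu_2)$ be a Schubert problem for the pair $L_1\subseteq\wh L_1$ acting on $F_1$. We mark the associated objects with subscripts $1$ and $2$.

Put $\delta=N\delta_1+\delta_2$ with $N\gg0$. A root which is nonzero on $\delta_1$ has the same sign on $\delta$ as on $\delta_1$. Any other root has the same sign on $\delta$ as on $\delta_2$. So $\delta$ is dominant, $L_K=L_{K,2}$, and $P_K$ is the preimage of $P_{K,2}$ under $P_{K,1}\to L_{K,1}$. It follows that $F_2$ is a component of $\X^\delta$. We call the corresponding problem $(\delta,\bu)$ the \emph{composite}. It satisfies $F^+=p_1^{-1}(F_2^+)$ and $p=p_2p_1$, as well as
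\begin{equation}\label{refine}
\fs(\delta)=\fs(\delta_2),\qquad\Sigma(\delta_1)\subseteq\Sigma(\delta),\qquad\bu\epsilon=\bw_1\epsilon\quad\text{for }\epsilon\in\fs(\delta_1).
\end{equation}
Here $\fs(\delta_2)$ is computed for the pair $L_1\subseteq\wh L_1$.

\begin{lemma}\label{compose}
\begin{enumerate}[label=(\alph*)]
\item If $e(\bu_2)=-1$, then $e(\bu)=-1$ and $D(\bu)=I_1(D(\bu_2))$.
\item If $\langle\bu_2\rangle=1$, then $\langle\bu\rangle=1$ and $I=I_1\circ I_2$.
\end{enumerate}
Hence $\Ind_1$ takes Schubert vectors of $L_1\subseteq\wh L_1$ to Schubert vectors of $G\subseteq\wh G$, and essential fundamental vectors to essential fundamental vectors. The image is defined by the composite problem.
\end{lemma}

\begin{proof}
Let $A\subseteq F_2$ be an irreducible $L$-stable subvariety. Since $P_1/P=L_1/P_2$, the map
$$
P_1\times_Pp^{-1}(A)\to F_1^+
$$
is the pullback along the fibration $p_1$ of the map $L_1\times_{P_2}p_2^{-1}(A)\to F_1$. Let $A_1$ be the closure of the image of the latter. Applying $G\times_{P_1}(-)$, we obtain a dominant map
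$$
G\times_Pp^{-1}(A)\to G\times_{P_1}p_1^{-1}(A_1)
$$
over $\X$, with the same general fibres as $L_1\times_{P_2}p_2^{-1}(A)\to A_1$. Taking $A=F_2$ gives (a) and the first assertion of (b). Taking $A$ to be a prime divisor gives $I=I_1\circ I_2$.

For the last statement, note that the two problems $(\delta_2,\bu_2)$ and $(\delta,\bu)$ have the same Levi pair and the same fixed component. The classes $(0,\varpi)|_F$, condition \eqref{star} and the property of being essential depend only on these.
\end{proof}

\section{Equations for a face of $\cC$}\label{secface}

For $\lambda\in\cC$, let $V_\lambda$ be the span of the smallest face containing $\lambda$. Thus $\nu\in V_\lambda$ if and only if $\lambda\pm t\nu\in\cC$ for small $t>0$. Let $\op{supp}\lambda$ be the set of simple roots $\alpha$ with $\lambda(\alpha^\vee)\ne0$.

The next proposition is a version of Ressayre's description of faces by covering pairs \cite{R1,R2}. We need it for faces lying in the walls of the dominant chamber, as extremal rays usually do.

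\begin{proposition}\label{face}
For every $\lambda\in\cC$ there is a problem $(\delta,\bw)$ with $\langle\bw\rangle=1$ such that
$$
V_\lambda=\{\nu:\ \op{supp}\nu\subseteq\op{supp}\lambda,\ \ \nu(\bw\epsilon)=0\text{ for all }\epsilon\in\fs(\delta)\}.
$$
\end{proposition}

\begin{proof}
Call a problem with one solution \emph{tight} if $\lambda(\bw\epsilon)=0$ for all $\epsilon\in\fs(\delta)$. The problem with $\delta=0$ is tight by Lemma \ref{HM}, because $\Sigma(0)$ is a linear space. Choose a tight problem with $\dim\fs(\delta)$ maximal.

Let $\nu\in V_\lambda$. Both $\lambda\pm t\nu$ are dominant, so $\op{supp}\nu\subseteq\op{supp}\lambda$. Lemma \ref{HM}, applied to both, gives $\nu(\bw\epsilon)=0$ on $\Sigma(\delta)$. This proves one inclusion.

Suppose that $\nu$ belongs to the right-hand side but not to $V_\lambda$. After changing the sign of $\nu$, the weight $\lambda_t=\lambda+t\nu$ is outside $\cC$ for all rational $t>0$. It is dominant for small $t$. By Lemma \ref{kempf}(b), $\lambda_t|_F\notin\cC_L$. Apply Lemma \ref{kempf}(a) to the pair $L\subseteq\wh L$, with $Y=F$. We get a problem for that pair, with one solution and with cocharacter $\delta_t\ne0$.

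Along some sequence $t\to0$, these problems have the same cone $\Sigma'$ and the same label $\bw'$. The span $\fs'$ of $\Sigma'$ contains $\fs(\delta)$. Let $a,b\in\fs'$ represent the linear forms $\epsilon\mapsto\lambda|_F(\bw'\epsilon)$ and $\epsilon\mapsto\nu|_F(\bw'\epsilon)$ on $\fs'$. Lemma \ref{kempf}(a) says that
$$
\delta_t=a+tb .
$$
Since $\Sigma'$ is closed, $a\in\Sigma'$. By tightness and Lemma \ref{HM}, $\lambda|_F\in\cC_L$. Lemma \ref{HM} for the Levi pair now gives $(a,a)\le0$. Hence $a=0$ and $b\ne0$.

The composite of the two problems has one solution by Lemma \ref{compose}(b), and it is tight because $a=0$. The vector $b\in\fs'$ is orthogonal to $\fs(\delta)$ by the assumption on $\nu$. So $\fs'$ is strictly larger than $\fs(\delta)$, contradicting maximality.
\end{proof}

\begin{remark}
If $\lambda$ spans an extremal ray, then $V_\lambda$ is a line. Counting equations shows that $\op{supp}\lambda$ has at most $\op{rk}[G,G]+1$ elements.
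\end{remark}

\section{All extremal rays}\label{secmain}

\subsection{Proof of Theorem \ref{main}(b)}

By Lemma \ref{HM}, a fundamental vector never satisfies (R). So the case (R) is covered by Theorem \ref{rigid}. Suppose $\lambda$ satisfies (N), and write $\lambda=\nu+\nu'$ with $\nu,\nu'\in\cC$. Dominance gives $\op{supp}\nu\subseteq\op{supp}\lambda$. Let $\epsilon\in\Sigma(\delta)$ satisfy $\lambda(\bu\epsilon)=0$. It is enough to prove that
\begin{equation}\label{nonpos}
\xi(\bu\epsilon)\le0\quad\text{for all }\xi\in\cC .
\end{equation}
Indeed, applying this to $\nu$ and $\nu'$ gives $\nu(\bu\epsilon)=0$, and then $\nu$ is a multiple of $\lambda$ by (N).

If $\lambda$ is a fundamental vector, \eqref{nonpos} is Lemma \ref{HM}. If $\lambda$ is a Schubert vector, it is a positive multiple of the class of the prime divisor $D=G\cdot Z$. Represent $\xi$ by an effective $G$-stable divisor $cD+D'$, where the support of $D'$ does not contain $D$. That support is $G$-stable, so it does not contain $Z$. Lemma \ref{HM} gives $[D'](\bu\epsilon)\le0$, while $[D](\bu\epsilon)=0$. This proves \eqref{nonpos}. \qed

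\subsection{Proof of Theorem \ref{main}(c)}

We use induction on $\dim\wh G$. By Theorem \ref{rigid}, we may assume that $\lambda$ spans an extremal ray which is not rigid. Choose $(\delta,\bw)$ as in Proposition \ref{face}. Here $V_\lambda=\Q\lambda$, and in particular $\lambda(\bw\epsilon)=0$ on $\fs(\delta)$.

\smallskip
\emph{Case 1: $\wh L=\wh G$.} Then $L=G$, $F=\X$, $\partial\bw$ is empty, and $\fs(\delta)$ is central in $\wh G$. Take $\alpha\in\op{supp}\lambda$, and let $\varpi_\alpha$ be its fundamental weight in the span of the roots. It vanishes on $\fs(\delta)$, so it lies in $V_\lambda$. Thus $\lambda$ is a positive multiple of $\varpi_\alpha$. Since $G/B$ has no nonzero $G$-stable divisor, $\alpha$ is a root of $\wh G$. So $\varpi_\alpha$ is a fundamental vector for $(\delta,\bw)$. It satisfies (N) by Proposition \ref{face}.

We check that it is essential. A character of $G$ vanishing on $\fs(\delta)$ lies in $V_\lambda$ and has empty support, so it is zero. Hence $Z(G)^\circ$ is central in $\wh G$. The invariant sections of $\lambda$ come from $\wh G/\wh Q$. If $G$ had a dense orbit there, any two invariant sections of the same bundle would be proportional, and the ray would be rigid.

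\smallskip
\emph{Case 2: $\wh L\ne\wh G$.} By Lemma \ref{HM}, $\lambda|_F\in\cC_L$. Formula \eqref{ind} reads
$$
\lambda=\Ind(\lambda|_F)+\sum_{\beta\in\partial\bw}\lambda(\beta^\vee)\,\sigma(s_\beta\bw).
$$
Each term lies in $\cC$, and is therefore a nonnegative multiple of $\lambda$. Suppose the term indexed by $\beta$ is nonzero. By \eqref{sign},
$$
\lambda(s_\beta\bw\delta)=-\lambda(\beta^\vee)\,\beta(\bw\delta)>0 .
$$
Then $\sigma(s_\beta\bw)$ satisfies (R), and the ray is rigid, which we have excluded. So $\lambda=\Ind(\lambda|_F)$.

By the inductive hypothesis, $\lambda|_F$ is a positive combination of Schubert vectors and essential fundamental vectors of $L\subseteq\wh L$. Their images under $\Ind$ lie in $\cC$. Since $\lambda$ is extremal, one of the images, say $\lambda'$, is a positive multiple of $\lambda$. By Lemma \ref{compose}, $\lambda'$ is a Schubert vector or an essential fundamental vector, defined by a composite whose first step is $(\delta,\bw)$.

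By \eqref{refine}, the equations in (N) for $\lambda'$ include $\nu(\bw\epsilon)=0$ for all $\epsilon\in\Sigma(\delta)$. By Proposition \ref{face}, their solutions lie in $V_\lambda=\Q\lambda'$. So $\lambda'$ satisfies (N). \qed

\subsection{Proof of Theorem \ref{suffice}}

We show that in each case there are no essential fundamental vectors.

(a) A spherical subgroup has finitely many orbits on $\wh G/\wh B$ \cite{Br}. Let $\wh F$ be a component of $(\wh G/\wh B)^\delta$. It is the flag variety of $\wh L$. Some $G$-orbit $O$ contains a dense open subset of $\wh F$. At a point $x\in O^\delta$, the tangent space of $O^\delta$ is $(\mathfrak g\cdot x)^\delta=\mathfrak l\cdot x$. So the $L$-orbits in $O^\delta$ are open in $O^\delta$. Thus $L$ has a dense orbit on $\wh F$, and hence on every $\wh L/\wh Q$.

(b) Here $L$ is the centralizer in $\wh L$ of $Z(G)^\circ\subseteq Z(L)^\circ$. If $Z(L)^\circ$ is central in $\wh L$, then $L=\wh L$, which is transitive on $\wh L/\wh Q$.

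(c) Here $\wh L=L^{s-1}$, and $\wh L/\wh Q$ is a flag variety of a single factor. So $L$ is transitive on it. \qed

\begin{proof}[Proof of Corollary \ref{tensor}]
The tuples in the statement are the Schubert vectors with $P=B$. Consider a problem $(u_1,\dots,u_s)$ on $G/P$ of expected dimension $-1$. Lift it to $G/B$, using the shortest representative of $u_1$ and the longest representatives of $u_2,\dots,u_s$. The first Schubert variety then maps birationally onto the original one, and the others are full preimages. So the two varieties $\cX$ are birational over $\X$, and the two problems define the same divisor. Now apply Theorem \ref{suffice}(c).
\end{proof}

\section{Examples}\label{secex}

\subsection{The principal embedding $SL_2\to SL_{n+1}$}

Let $SL_2$ act on binary forms of degree $n\ge2$. The ray $(0,\wh\omega_1)$ lies on no regular facet \cite[\S13.2]{Ki}, so it is neither of type I nor induced. It is nevertheless spanned by a Schubert vector.

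Take $\delta=\alpha^\vee$ and $X_u=\PP^1$. Let $\wh X_{\wh u}$ be the variety of flags $H_\bullet$ with $E_1\subseteq H_{n-1}$, where $E_\bullet$ is the standard flag. It has codimension $2$, so $e(\bu)=-1$. Only $\wh s_1$ enlarges it, to the divisor $E_2\cap H_{n-1}\ne0$. That divisor has degree $2n-2$ on $\PP^1$. Thus
$$
\sigma(\bu)=(0,(2n-2)\wh\omega_1),\qquad\sigma(\bu)(\bu\delta)=(2n-2)(4-n).
$$
The divisor $D(\bu)$ is the discriminant. Condition (N) always holds. Condition (R) holds for $n=2,3$, the cases in which the discriminant generates all the invariants.

\subsection{The embedding $SL_2^7\to Sp_{14}$}

Let $V_1,V_2,\dots$ be symplectic planes. Write $V_i=\ell_i\oplus\ell_i^-$ as a sum of weight lines, with $\ell_i$ stable under the Borel subgroup of $SL(V_i)$. Let $LG_k$ be the Lagrangian Grassmannian of $V_1\oplus\cdots\oplus V_k$, and let $G_k=\prod_{i\le k}SL(V_i)$.

We have $\dim LG_7=28$ and $\dim G_7=21$. So $LG_7$ has a nonconstant invariant rational function, and hence a $G_7$-stable divisor. Therefore $(0,\wh\omega_7)\in\cC$. However, no such divisor is swept out by a Schubert variety.

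\begin{lemma}\label{seven}
Let $\wh B'$ be a Borel subgroup of $Sp_{14}$ containing $B$, and let $Y\subseteq LG_7$ be closed and $\wh B'$-stable. Then $G_7\cdot Y$ is either all of $LG_7$ or of codimension at least $2$.
\end{lemma}

\begin{proof}
A $B$-stable isotropic subspace is a sum of lines $\ell_i$. After renumbering, $\wh B'$ is therefore the stabilizer of the flag $E_a=\ell_1\oplus\cdots\oplus\ell_a$. We may assume that $Y$ is irreducible. Then it is a Schubert variety
$$
Y_\kappa=\{\Lambda:\ \dim(\Lambda\cap E_{8-\kappa_i})\ge i\text{ for all }i\}
$$
of codimension $|\kappa|$, where $\kappa$ is a strict partition with $\kappa_1\le7$. There are three possibilities.

If $\kappa_1\ge5$, then $Y_\kappa\subseteq Y_{(5)}$. The latter has codimension $5$ and depends only on $\ell_1,\ell_2,\ell_3$. So $G_7\cdot Y_\kappa$ has codimension at least $5-3=2$.

If $\kappa_2\ge3$, then $Y_\kappa\subseteq Y_{(4,3)}$. The latter has codimension $7$ and depends only on $\ell_1,\dots,\ell_5$. So $G_7\cdot Y_\kappa$ has codimension at least $7-5=2$.

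Otherwise $\kappa\subseteq(4,2,1)$, and it suffices to show that $G_7\cdot Y_{(4,2,1)}=LG_7$. Let $\Lambda$ be Lagrangian. We must find lines $m_i\subset V_i$ whose partial sums $M_a$ satisfy
$$
\dim(\Lambda\cap M_4)\ge1,\qquad\dim(\Lambda\cap M_6)\ge2,\qquad\dim(\Lambda\cap M_7)\ge3 .
$$
Since $7+8>14$, the space $\Lambda$ contains a nonzero vector of $V_1\oplus\cdots\oplus V_4$. Choose $m_1,\dots,m_4$ containing its components. The image of $\Lambda\cap M_4^\perp$ in $M_4^\perp/M_4=V_5\oplus V_6\oplus V_7$ is Lagrangian. Since $3+4>6$, it contains a nonzero vector of $V_5\oplus V_6$. Choose $m_5,m_6$ containing its components; then $\Lambda\cap M_6\supsetneq\Lambda\cap M_4$. Finally, let $m_7$ be the image of $\Lambda\cap M_6^\perp$ in $V_7$. It is a line, and $\Lambda\cap M_7\supsetneq\Lambda\cap M_6$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Let $G=G_k$, and let $\delta$ be the sum of the positive coroots of the factors $8,\dots,k$. Then $\wh L=Sp_{14}\times GL_{k-7}$.

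\subsubsection{The ray is extremal}

The highest $\delta$-weight space of $V(N\wh\omega_k)$ is the $\wh L$-module $V(N\wh\omega_7)\otimes\det^N$. For suitable $N$ it contains a nonzero $G_7$-invariant. That vector is a highest weight vector for $G$, of weight $N(\omega_8+\cdots+\omega_k)$. Since $G$-modules are self-dual, $\lambda_k\in\cC$.

Any summand of $\lambda_k$ in $\cC$ has the form $(\sum_{i\ge8}a_i\omega_i,\ c\,\wh\omega_k)$. The weights of $V(Nc\,\wh\omega_k)$ have all coordinates at most $Nc$, so $a_i\le c$. Equality holds for $\lambda_k$, and hence for each summand. So the ray is extremal.

\subsubsection{The ray contains no Schubert vector}

Suppose some $\sigma(\bu)$ spans the ray. The variety $Z(\bu)$ is a Schubert variety for $B\times\wh B'$, where $\wh B'$ is a Borel subgroup of $\wh G$ containing $B$. The class $\lambda_k$ is the pullback of an ample class on
$$
X=\PP(V_8)\times\cdots\times\PP(V_k)\times LG_k .
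$$
Let $Z_0\times\wh Z$ be the image of $Z(\bu)$ in $X$. Then $D=G\cdot(Z_0\times\wh Z)$ is an ample divisor on $X$.

Each factor of $Z_0$ is either the point $\ell_i$ or the line $\PP(V_i)$. In the second case $D$ would have degree zero on that factor. So $Z_0$ is the point $o=(\ell_8,\dots,\ell_k)$. Since $\wh Z$ is $B$-stable, the fibre of $D$ over $o$ is $G_7\cdot\wh Z$. Embed $LG_7$ in $X$ by
$$
\Lambda\mapsto(o,\ \Lambda\oplus\ell_8^-\oplus\cdots\oplus\ell_k^-).
$$
Then $D\cap LG_7=G_7\cdot(\wh Z\cap LG_7)$. The set $\wh Z\cap LG_7$ is stable under $\wh B'\cap Sp_{14}$, which is a Borel subgroup of $Sp_{14}$ because $\wh B'$ contains $T=\wh T$. As $D$ is ample, $D\cap LG_7$ is nonempty and has codimension at most one in $LG_7$. Lemma \ref{seven} forces $LG_7\subseteq D$.

Now consider the problem $(\delta,\bw)$ in which $X_w$ is a point and $\wh X_{\wh w}=\wh G/\wh P$. It has one solution, and its fixed component $F$ maps onto $LG_7\subseteq X$. Moreover $\lambda_k(\bw\delta)=(k-7)-(k-7)=0$. By Lemma \ref{HM}, the equation of $D$ is not identically zero on $LG_7$. This is a contradiction. \qed

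\subsubsection{Illustration of formula \eqref{fund}}

By Theorem \ref{main}, the ray through $\lambda_k$ is spanned by a fundamental vector. Take $k=8$ and the problem $(\delta,\bw)$ just used, with $\wh B$ chosen so that $\delta$ is dominant. Then $\wh G/\wh P=\PP^{15}$ and $\partial\bw=\{\wh\alpha_1\}$. Formula \eqref{schub} gives $\sigma(s_{\wh\alpha_1}\bw)=(\omega_8,\wh\omega_1)$. For $\varpi=\wh\omega_8-\wh\omega_1$ we obtain
$$
\varphi(\bw,\varpi)=(0,\wh\omega_8-\wh\omega_1)+(\omega_8,\wh\omega_1)=\lambda_8 .
$$

\end{document}
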